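\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\nats}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\let\leq\leqslant
\let\geq\geqslant

\title{The Shadow Spectrum of Large Uniform Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kruskal-Katona theorem gives the smallest shadow size of a family of $t$ sets of size $k$. We study the set of all shadow sizes of such families, which was known for $t\leq k+1$ and for $k\leq 3$. For every $k$, we give a closed formula for this set which is valid for almost all $t$, and for all sufficiently large $t$ we express it through a finite table that depends only on $k$. We prove, for all $t$ and $k$, a conjecture of Leck from 1995 about its gaps. Finally, we show that deciding whether a given number is a shadow size takes polynomial time for each fixed $k$, and is NP-hard when $k$ is part of the input.
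\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{shadow} $\Delta\F$ of a family $\F$ of $k$-subsets of $\nats=\{1,2,\dots\}$ consists of the sets obtained by deleting one element from a member of $\F$. A finite set $A$ \emph{precedes} a finite set $A'$ in the \emph{squashed order} if the largest element of their symmetric difference lies in $A'$. Kruskal~\cite{Kruskal} and Katona~\cite{Katona} proved that among all families of $t$ $k$-sets, the family $\C_k(t)$ of the first $t$ $k$-sets in this order has the smallest shadow. Every positive integer $t$ has a unique \emph{cascade}
\[t=\binom{a_k}{k}+\dots+\binom{a_r}{r},\qquad a_k>\dots>a_r\geq r\geq 1,\]
and the minimum shadow size is $F_k(t)=\binom{a_k}{k-1}+\dots+\binom{a_r}{r-1}$. We set $F_k(0)=0$, and we say that $t$ has \emph{type} $(r,w)$, where $w=a_r-r+1$.

The largest shadow size is $tk$, but some of the integers in between are not attained. In their work on the sizes of maximal antichains, Griggs, Kalinowski, Leck, Roberts and Schmitz~\cite{GKLRS} were led to the following question.

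\begin{question}\label{q:spectrum}
Which integers belong to the \emph{shadow spectrum} $\sigma(t,k)$, the set of shadow sizes of families of $t$ $k$-sets?
\end{question}

They answered it for $t\leq k+1$ and posed the general case as an open problem. They also asked for a proof of the following conjecture from Leck's thesis.

\begin{conjecture}[Vermutung 2.3 in~\cite{Leck}, Conjecture 1 in~\cite{GKLRS}]\label{conj:leck}
Let $T$ have type $(r,w)$ with $r\geq 3$ and $w\geq 2$. If $F_k(t-1)\leq F_k(T)<s\leq F_k(t-1)+r-2$, then $s\notin\sigma(t,k)$.
\end{conjecture}

In this paper we prove the conjecture and treat Question~\ref{q:spectrum} for all large $t$.

\subsection*{Related work}
As reported in~\cite{GKLRS}, Leck~\cite{Leck} determined $\sigma(t,3)$, found gaps in $\sigma(t,4)$, and proved the case $r=k$ of Conjecture~\ref{conj:leck}. By~\cite[Theorem 2]{GKLRS}, for $k\geq2$ and $1\leq t\leq k+1$,
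\begin{equation}\label{eq:small}
\sigma(t,k)=\left\{tk-\binom a2-\binom b2-c\,:\,a\geq b\geq c\geq 0,\ 1\leq a+b\leq t\right\}.
\end{equation}
The families with minimum shadow were studied by F\"uredi and Griggs~\cite{FG} and M\"ors~\cite{Mors}, and characterized by Serra and Vena~\cite{SV}. Stability versions of the Kruskal-Katona theorem are due to Keevash~\cite{Keevash}, Keevash and Long~\cite{KL}, and Frankl and Kupavskii~\cite{FK}. We need statements of this kind which take every term of the cascade into account, and we prove them below. The strategy of combining a local estimate with an analysis of compressions is borrowed from~\cite{KL,FK}. The idea of examining the one shift that destroys a property is familiar from the proof of the Hilton-Milner theorem in~\cite{FF}. Our inductions for shifted families build on Frankl's proof~\cite{Frankl} of the Kruskal-Katona theorem.

\subsection*{Main Results}

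\begin{theorem}\label{thm:formula}
Let $k\geq r\geq3$, let $T=\binom{a_k}{k}+\dots+\binom{a_r}{r}$ have type $(r,w)$ with $w\geq(100k)^6$, and assume $a_{j+1}\geq a_j+2$ for $r<j<k$. Let $T-\binom{w+1}{2}<t\leq T$. An integer $s\in[F_k(t),tk]$ belongs to $\sigma(t,k)$ if and only if $s\geq F_k(T)+\binom r2$ or there are integers $a,b\geq0$ with $a+b\leq r$ and
\[F_k(t-a-b)+b(r-1)-\binom{\min\{a,b\}+1}{2}\leq s-a(r-1)+\binom a2\leq F_k(T)+bk.\]
\end{theorem}

For a given $t$, one applies this with the smallest $T\geq t$ whose type has $r\geq3$. For fixed $k$ and almost all $t$, the cascade coefficients and their differences are large. Thus Theorem~\ref{thm:formula} determines $\sigma(t,k)$ for a set of integers $t$ of density one.

\begin{example}
For large $n$, the integers in the range of $\sigma\left(\binom n8,8\right)$ which are not attained are $\binom n7+x$ with $x\in[1,6]\cup[9,12]\cup\{17\}$. Conjecture~\ref{conj:leck} predicts only the first of these three gaps.
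\end{example}

To cover every large $t$, let $E(T)$ be the set of all pairs $(\abs\X,\abs{\Delta\X\setminus\Delta\C_k(T)})$, where $\X$ is a family of $k$-sets disjoint from $\C_k(T)$.

\begin{theorem}\label{thm:general}
For every $k\geq3$ there is a constant $N$ with the following property. From the cascade of any $t\geq N$ one can read off integers $T=\binom{a_k}{k}+\dots+\binom{a_r}{r}$ and $m\leq N$ such that $s\in[F_k(t),tk]$ belongs to $\sigma(t,k)$ if and only if $s\geq F_k(t)+k^2$ or
\begin{equation}\label{eq:criterion}
F_k(t-i)+\rho\leq s\leq F_k(T)+\rho
\end{equation}
for some $(i,\rho)\in E(T)$ with $t-T\leq i\leq m$. The set of pairs in $E(T)$ with $i\leq m$ depends only on $k$, $r$, $m$ and the numbers $\min\{a_{j+1}-a_j,km+1\}$.
\end{theorem}

The rule for $T$ and $m$ is given in Section~\ref{sec:general}. For each $k$ only finitely many sets of pairs occur, and each is found by a finite search. In particular, for fixed $k$ one can decide whether $s\in\sigma(t,k)$ in time polynomial in $\log t$. We do not evaluate this finite table in closed form beyond what is needed for Theorem~\ref{thm:formula}.

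Our next result has no largeness assumption. A \emph{copy} of a family is its image under a permutation of $\nats$.

\begin{theorem}\label{thm:leck}
Conjecture~\ref{conj:leck} is true. More precisely, let $T$ have type $(r,w)$ with $r\geq3$ and $w\geq2$, and let $F_k(T)-r+3\leq F_k(t-1)\leq F_k(T)$. If a family $\F$ of $t$ $k$-sets is not contained in a copy of $\C_k(T)$, then $\abs{\Delta\F}\geq F_k(t-1)+r-1$.
\end{theorem}

The second statement implies the first, because a family with more than $F_k(T)$ shadow sets is not contained in a copy of $\C_k(T)$. Our last result shows that, unless $\mathrm P=\mathrm{NP}$, no answer to Question~\ref{q:spectrum} for all $t$ and $k$ can be evaluated efficiently.

\begin{theorem}\label{thm:hard}
Given $s$, $t$ and $k$ in binary, it is NP-hard to decide whether $s\in\sigma(t,k)$.
\end{theorem}

\subsection*{Outline of the paper}
\begin{enumerate}
\item Section~\ref{sec:segments} collects facts about initial segments. In Section~\ref{sec:shift}, we bound the shadow of a family which is moved into $\C_k(T)$ by a single shift (Lemma~\ref{lem:shift}).
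\item This bound is used in Section~\ref{sec:leck} to prove Theorem~\ref{thm:leck}, and in Section~\ref{sec:stability} to show that the families relevant for the gaps have few members outside a copy of $\C_k(T)$ (Proposition~\ref{prop:stability}).
\item In Section~\ref{sec:spectrum}, we add matching constructions and prove Theorems~\ref{thm:formula} and~\ref{thm:general}.
\item Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, and Section~\ref{sec:open} lists open problems.
\end{enumerate}

\section{Initial segments of the squashed order}\label{sec:segments}

Recall that $\Delta\C_k(t)=\C_{k-1}(F_k(t))$. If $t$ has type $(r,w)$, then the cascade formula gives
\begin{equation}\label{eq:steps}
F_k(t+1)=F_k(t)+r-1,\qquad F_k(t-1)=\begin{cases}F_k(t)-r&\text{if }w=1,\\F_k(t)&\text{if }w\geq2.\end{cases}
\end{equation}
We also use the standard estimates $F_2(i)\geq\sqrt{2i}$ and $F_3(i)\geq i^{2/3}$.

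For $w\geq2$, a \emph{clique} of a family $\G$ of $(w-1)$-sets is a $w$-set whose shadow lies in $\G$. By the Kruskal-Katona theorem, the largest number of cliques for $\abs\G=h$ is $K_w(h)=\max\{d:F_w(d)\leq h\}$, and it is attained by $\C_{w-1}(h)$. Taking complements in $[a]=\{1,\dots,a\}$, we obtain
\begin{equation}\label{eq:complement}
F_j\left(\binom aj-h\right)=\binom a{j-1}-K_{a-j+1}(h)\qquad\text{for }a>j\text{ and }0\leq h\leq\binom aj.
\end{equation}
Since $F_w(d)=dw-\binom d2$ for $d\leq w+1$, we have $K_w(h)=0$ for $h<w$, $K_w(h)<w$ for $h<\binom{w+1}2$, and
\begin{equation}\label{eq:K}
\lfloor h/w\rfloor\leq K_w(h)\leq 2h/w\qquad\text{for }0\leq h\leq\binom{w+1}2.
\end{equation}

\begin{lemma}\label{lem:glue}\hfill
\begin{enumerate}[(i)]
\item $F_j(x+y)\leq F_j(x)+F_j(y)$ and $F_j(x)\leq F_{j+1}(x)$.
\item If $x,y\geq\beta=\binom cj\geq1$, then $F_j(x)+F_j(y)\geq F_j(x+y-\beta)+F_j(\beta)$.
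\item If $x,y\geq\beta=\binom c{w-1}\geq1$, then $K_w(x)+K_w(y)\leq K_w(x+y-\beta)+K_w(\beta)$.
\item If $j\geq2$ and $y\geq F_j(x)$, then $F_j(x+y)\leq y+F_{j-1}(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A disjoint union gives the first inequality in (i). The second follows from it, because $F_j(x)=F_{j+1}\bigl(\binom a{j+1}+x\bigr)-F_{j+1}\bigl(\binom a{j+1}\bigr)$ for large $a$. For (ii) and (iii), take copies of two initial segments on ground sets which meet exactly in their first $c$ elements, and count the shadow sets or the cliques of the union. For (iv), add a new common element to the members of $\C_{j-1}(y)$ and take the union with $\C_j(x)$.
\end{proof}

\begin{lemma}\label{lem:one}
If $r\geq3$, $w\geq2$, $u\geq0$, $i\geq1$ and $u+i<\binom{w+r-2}{r-1}$, then
\[F_{r-1}(i)-K_w(u+i)\geq r-1-K_w(u+1).\]
\end{lemma}
\begin{proof}
Let $L=\binom{w+r-2}{r-1}$. By~\eqref{eq:complement}, the claim says $F_{r-1}(i)+F_{r-1}(L-u-i)\geq F_{r-1}(1)+F_{r-1}(L-u-1)$. This is Lemma~\ref{lem:glue}(ii) with $\beta=1$.
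\end{proof}

From now on, $T=\binom{a_k}k+\dots+\binom{a_r}r$ has type $(r,w)$ with $r,w\geq2$, and we write
\[\C=\C_k(T),\qquad S=F_k(T),\qquad Z=\{a_k+1,\dots,a_r+1\}.\]
Then $\C$ and $\Delta\C$ consist of the $k$-sets and the $(k-1)$-sets which precede $Z$. These sets have the form $P_j\cup X$ with $r\leq j\leq k$, $P_j=\{a_k+1,\dots,a_{j+1}+1\}$ and $X\subseteq[a_j]$, and we say that such a set lies in \emph{block} $j$. Set $w_j=a_j-j+1\geq w$. A member of $\Delta\C$ in block $j$ can be extended to a member of $\C$ by any further element of $[a_j]$, possibly by $a_j+1$, and by no other element. So it lies in $w_j$ or $w_j+1$ members of $\C$, and in exactly $w$ members if $j=r$. Applying~\eqref{eq:complement} to block $r$, we get
\begin{equation}\label{eq:retreat}
F_k(T-h)=S-K_w(h)\qquad\text{for }0\leq h\leq\binom{a_r}r.
\end{equation}
We let $\dist(\F)$ be the minimum of $\abs{\F\setminus\C'}$ over all copies $\C'$ of $\C$.

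\begin{lemma}\label{lem:outside}
Every $(i,\rho)\in E(T)$ satisfies $\rho\geq F_{r-1}(i)$. If $\abs\F=t$, $\abs{\Delta\F}=s$ and $\dist(\F)=i$, then~\eqref{eq:criterion} holds for some pair $(i,\rho)\in E(T)$.
\end{lemma}
\begin{proof}
Whether a set with at least $k-r+1$ elements precedes $Z$ depends only on its $k-r+1$ largest elements. Group the members of a family $\X$ disjoint from $\C$ by these elements. Deleting one of the $r-1$ smallest elements, a group of size $x$ yields at least $F_{r-1}(x)$ sets outside $\Delta\C$, and different groups yield different sets. The first claim follows with Lemma~\ref{lem:glue}(i).

For the second, we may assume $\abs{\F\setminus\C}=i$ and take $\X=\F\setminus\C$. Then $s-\rho=\abs{\Delta\F\cap\Delta\C}$ lies between $\abs{\Delta(\F\cap\C)}\geq F_k(t-i)$ and $S$.
\end{proof}

\section{Undoing a shift}\label{sec:shift}

A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element not in that member. Every family can be made shifted by finitely many \emph{shifts} (see~\cite{Frankl}). We need two properties of a shift. It does not increase the shadow size, and there is a transposition $\tau$ of $\nats$ such that it preserves the number of members in every orbit $\{A,\tau A\}$. The following lemma will allow us to follow a sequence of shifts backwards.

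\begin{lemma}\label{lem:shift}
Let $r\geq3$, let $\tau$ be a transposition, and let $\F$ be a family of $T-u$ $k$-sets which has at most as many members as $\C$ in every orbit of $\tau$. Set $\Gamma=\abs{\Delta\F}-F_k(T-u-1)$.
\begin{enumerate}[(i)]
\item If $u<\binom{w+r-3}{r-2}$ and $\dist(\F)>u$, then $\Gamma\geq r-1$.
\item If $r\geq4$, and $B\geq10^4$ is an integer with $w\geq B^3$, $u\leq2Bw$ and $\dist(\F)\geq u+Bw$, then $\Gamma\geq6B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ exchange $x$ and $y$, where $x<y$. For $U\subseteq\{x,y\}$, let
\[\F_U=\{A\setminus U\,:\,A\in\F,\ A\cap\{x,y\}=U\},\]
and define $\C_U$ in the same way. The four families $\C_U$ are initial segments on the ground set $\nats\setminus\{x,y\}$, and $\C_y\subseteq\C_x$. Also $\C_{xy}\subseteq\Delta\C_y$, since every member of $\Delta\C$ lies in at least two members of $\C$. Write $\abs{\C_y}=M$ and $\abs{\C_x}=M+R$.

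By the assumption on the orbits, $\F_{xy}\subseteq\C_{xy}$, $\F_x\cap\F_y\subseteq\C_y$, and each of $\F_x$, $\F_y$ misses at most $u$ members of $\C_y$. Moreover, $\abs{\F_y\setminus\C_y}=\abs{\F\setminus\C}$ and $\abs{\F_x\setminus\C_y}=\abs{\F\setminus\tau\C}$. Hence the sizes of $\F_x$ and $\F_y$ are, in some order, $M+b_1$ and $M+b_2$, where
\[b_1\geq b_2\geq\dist(\F)-u\geq1\qquad\text{and}\qquad v:=R-b_1-b_2\in[0,u].\]
As $\abs{\F_x\cup\F_y}\geq M+b_1+b_2$, sorting the shadow sets by their intersection with $\{x,y\}$ gives
\[\abs{\Delta\F}\geq\max\{F_k(\abs{\F_\emptyset}),M+b_1+b_2\}+F_{k-1}(M+b_1)+F_{k-1}(M+b_2)+F_{k-2}(\abs{\F_{xy}}).\]
Now consider the family whose four parts are the initial segments of sizes $\abs{\F_\emptyset}$, $M+b_1+b_2-1$, $M$ and $\abs{\F_{xy}}$. It has $T-u-1$ members, and its shadow has size
\[\max\{F_k(\abs{\F_\emptyset}),M+b_1+b_2-1\}+F_{k-1}(M+b_1+b_2-1)+F_{k-1}(M)+F_{k-2}(\abs{\F_{xy}}).\]
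With $G(i)=F_{k-1}(M+i)-F_{k-1}(M)$, we conclude that
\begin{equation}\label{eq:Gamma}
\Gamma\geq G(b_1)+G(b_2)-G(b_1+b_2-1).
\end{equation}

Next we determine $G$. From $R>0$ it follows that $y\geq\min Z$. Thus $Z\setminus[y]=P_{q+1}$ for some $q\geq r-1$, and $y\geq a_{q+1}+1$ with equality if and only if $y\in Z$. In particular, $W=[y-1]\setminus\{x\}$ has more than $q$ elements. The sets $P_{q+1}\cup X$ with $X\in\binom Wq$ form an interval $\mathcal I$ in the squashed order of the $(k-1)$-subsets of $\nats\setminus\{x,y\}$. All earlier sets are in $\C_y$, and no later set is in $\C_x$. The first $i$ members of $\mathcal I$ have exactly $F_q(i)$ shadow sets which are not in the shadow of the earlier sets, namely those containing $P_{q+1}$.

\begin{description}
\item[Case 1] $y\notin Z$. Then $\C_y$ ends just before $\mathcal I$, so $G(i)=F_q(i)$ for $i\leq R$. By~\eqref{eq:Gamma} and Lemma~\ref{lem:glue}(ii) with $\beta=1$, we have $\Gamma\geq q\geq r-1$, which proves (i).

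For (ii), take the smallest $c\geq q$ with $\binom c{q-1}\geq12B$, and let $\beta=\binom cq$. If $c>q$, then $c-1\leq\binom{c-1}{q-1}<12B$. So in any case $\beta\leq(12B)^2\leq w\leq b_2$, and Lemma~\ref{lem:glue}(ii) gives
\[\Gamma\geq F_q(\beta)+F_q(R-v-\beta)-F_q(R)\geq12B-d,\]
where $d=F_q(R)-F_q(R-v-\beta)$. Let $\mathcal R$ consist of the first $R$ $q$-subsets of $W$. For $Y\in\Delta\mathcal R$, the set $P_{q+1}\cup Y\cup\{x\}$ lies in at least $w$ members of $\C$, and each of them arises by adding an element of $W$. So $Y$ lies in at least $w$ members of $\mathcal R$. Two sets $Y$ lie in at most one common member. Therefore, to remove $6B+1$ sets from $\Delta\mathcal R$, one has to delete at least $(6B+1)w-\binom{6B+1}2>3Bw\geq v+\beta$ members of $\mathcal R$. Hence $d\leq6B$, as required.

\item[Case 2] $y\in Z$. Then $\C_x$ ends with the last member of $\mathcal I$. Let $w'=w_{q+1}\geq w$ and $K=K_{w'}$. For $i\leq R$,
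\[G(i)=K(R)-K(R-i)\qquad\text{and}\qquad G(i)\geq F_{r-1}(i).\]
The equation is~\eqref{eq:complement}. For the inequality, add $y$ to the first $i$ members of $\C_x\setminus\C_y$. The resulting sets lie outside $\C$ and have at most $G(i)$ shadow sets outside $\Delta\C$, so Lemma~\ref{lem:outside} applies. Now~\eqref{eq:Gamma} reads
\[\Gamma\geq K(R)-K(b_1+v)-K(b_2+v)+K(v+1).\]
Let $\beta=\binom c{w'-1}>v$ and $i=\min\{b_2,\beta-v\}$. Then $K(b_1+v)+K(b_2+v)\leq K(R-i)+K(v+i)$. This is an identity if $i=b_2$, and it is Lemma~\ref{lem:glue}(iii) otherwise. Consequently,
\begin{equation}\label{eq:Gamma2}
\Gamma\geq F_{r-1}(i)-K(v+i)+K(v+1).
\end{equation}
For (i), take $\beta=\binom{w'+r-3}{r-2}$. Then $v<\beta<\binom{w'+r-2}{r-1}$, and Lemma~\ref{lem:one} gives $\Gamma\geq r-1$. For (ii), take $\beta=\binom{w'+1}2$. Then $B^4\leq Bw\leq i\leq(w')^2$, and by~\eqref{eq:K} and~\eqref{eq:Gamma2},
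\[\Gamma\geq i^{2/3}-2(v+i)/w'\geq i^{2/3}-2i^{1/2}-4B\geq6B.\qedhere\]
\end{description}
\end{proof}

\section{The gap above an initial segment}\label{sec:leck}

In this section we prove Theorem~\ref{thm:leck}. We use the following theorem of F\"uredi and Griggs~\cite[Theorem 2.6]{FG} and M\"ors~\cite[Theorem 7]{Mors}: if the cascade of $t$ has fewer than $k$ terms, then every family of $t$ $k$-sets with shadow size $F_k(t)$ is a copy of $\C_k(t)$. If the family is shifted, then it is equal to $\C_k(t)$. Indeed, in a shifted family the degrees are non-increasing and elements of equal degree are interchangeable, so isomorphic shifted families coincide. We refer to this statement as \emph{uniqueness}.

Let $r\geq3$. For a shifted family $\F$, let $\F_0=\{A\in\F:1\notin A\}$ and $\F_1=\{A\setminus\{1\}:1\in A\in\F\}$. These are shifted families on $\{2,3,\dots\}$. We denote the sizes of $\F,\F_0,\F_1$ by $t,t_0,t_1$, and their shadow sizes by $s,s_0,s_1$. As $\Delta\F_0\subseteq\F_1$, the shadow of $\F$ consists of $\F_1$ and the sets $Y\cup\{1\}$ with $Y\in\Delta\F_1$. With Lemma~\ref{lem:glue}(iv), we obtain
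\begin{equation}\label{eq:cone}
s=t_1+s_1,\qquad s_0\leq t_1,\qquad F_k(t)\leq t_1+F_{k-1}(t_1).
\end{equation}
The families $\C_0$ and $\C_1=\Delta\C_0$ are initial segments. Their sizes $T_0=\sum_j\binom{a_j-1}j$ and $T_1=\sum_j\binom{a_j-1}{j-1}$ have types $(r,w-1)$ and $(r-1,w)$, and $S=T_1+S_1$ with $S_1=F_{k-1}(T_1)$. Finally, $\F\not\subseteq\C$ implies $\F_1\not\subseteq\C_1$, because a set stays outside $\C$ when its smallest element is replaced by $1$.

\begin{lemma}\label{lem:shifted}
Let $r\geq3$, $t\leq T$ and $F_k(t)\geq S-r+3$. Every shifted family $\F\not\subseteq\C$ of size $t$ satisfies $s\geq F_k(t-1)+r-1$.
\end{lemma}

We first explain how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:leck}]
By~\eqref{eq:steps}, $t\leq T+1$, and for $t=T+1$ the claim is the Kruskal-Katona theorem. So let $u=T-t\geq0$. As $\binom{a_r}{r-1}>r-3$, the assumption and~\eqref{eq:retreat} give $F_k(t-1)=S-K_w(u+1)$ and $K_w(u+1)\leq r-3$. This implies
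\begin{equation}\label{eq:u}
u<\binom{w+r-3}{r-2}\qquad\text{and}\qquad2u<\binom{w+r-2}{r-1}.
\end{equation}
The first inequality holds because $K_w\bigl(\binom{w+r-3}{r-2}\bigr)=\binom{w+r-3}w\geq r-2$. For $w=2$, the second follows from $2u<\binom{u+1}2+3\leq r$. For $w\geq3$, we have $u+1<F_w(r-2)\leq(r-2)(w-1)+1$, hence $2u<\frac12(w+r-3)^2<\binom{w+r-2}2\leq\binom{w+r-2}{r-1}$.

Call a family of $t$ $k$-sets \emph{bad} if its shadow size is at most $F_k(t-1)+r-2$ and it is not contained in a copy of $\C$. Suppose there is a bad family. By Lemma~\ref{lem:shifted}, no shifted family is bad. So, after relabeling, there is a bad family $\F$ which is mapped into $\C$ by one shift. Let $i=\dist(\F)\geq1$. If $i>u$, then Lemma~\ref{lem:shift}(i) gives a contradiction. If $i\leq u$, then~\eqref{eq:retreat}, \eqref{eq:u} and Lemmas~\ref{lem:one} and~\ref{lem:outside} give the contradiction
\[\abs{\Delta\F}\geq S-K_w(u+i)+F_{r-1}(i)\geq S-K_w(u+1)+r-1=F_k(t-1)+r-1.\qedhere\]
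\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shifted}]
We use induction on $r+w$, for all $k$ simultaneously. If $t_1>T_1$, then $s\geq T_1+1+F_{k-1}(T_1+1)=S+r-1$, and we are done. So let $u_1=T_1-t_1\geq0$. We will show
\begin{equation}\label{eq:two}
s_1\geq F_{k-1}(t_1-1)+r-2\qquad\text{and}\qquad t_1>F_k(t_0).
\end{equation}
Then Lemma~\ref{lem:glue}(iv) yields $F_k(t-1)\leq t_1-1+F_{k-1}(t_1-1)\leq s-r+1$, as required.

By~\eqref{eq:cone}, $F_{k-1}(t_1)\geq S_1+u_1-r+3$. For $r=3$ this forces $u_1=0$, and then $s_1\geq S_1+1$ by uniqueness. For $r\geq4$ we get $F_{k-1}(t_1)\geq S_1-r+4$, whether or not $u_1=0$, and the induction hypothesis applies to $\F_1$. This proves the first inequality in~\eqref{eq:two}.

Suppose the second one fails. Then $s_0=F_k(t_0)=t_1$ and $\F_1=\Delta\F_0$, so $\F_0\not\subseteq\C_0$. The previous paragraph shows $u_1\leq r-3$, hence
\begin{equation}\label{eq:t0}
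F_k(T_0)-r+3\leq F_k(t_0)\leq F_k(T_0).
\end{equation}
Thus $t_0\leq T_0$, and uniqueness excludes $t_0=T_0$. Now~\eqref{eq:steps} and~\eqref{eq:t0} imply $w-1\geq2$, so the induction hypothesis applies to $\F_0$ and gives $F_k(t_0)\geq F_k(t_0-1)+r-1$. By~\eqref{eq:steps}, $t_0$ has type $(r',1)$ with $r'\geq r-1$. But then $F_k(T_0)\geq F_k(t_0+1)\geq F_k(t_0)+r-2$, contradicting~\eqref{eq:t0}.
\end{proof}

\section{Families with almost minimum shadow}\label{sec:stability}

To find the remaining gaps we have to allow larger shadows. The aim of this section is the following result.

\begin{proposition}\label{prop:stability}
Let $B\geq10^4$ be an integer, $r\geq4$ and $w\geq B^3$. If $\F$ is a family of $t$ $k$-sets with $F_k(t)\geq S-B$ and $\abs{\Delta\F}\leq S+B$, then $\dist(\F)<B^2$.
\end{proposition}

Again we start with shifted families, keeping the notation of Section~\ref{sec:leck}.

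\begin{lemma}\label{lem:full}
Let $r\geq3$, and let $u,e\geq0$ be integers with $u+e^2+2\leq w$. If $\F$ is shifted, $t\geq T-u$ and $s\leq S+e$, then $\Delta\C\subseteq\Delta\F$.
\end{lemma}
\begin{proof}
We use induction on $e$. By~\eqref{eq:retreat}, $F_k(t)\geq S$, which settles the case $\F\subseteq\C$. Let $\F\not\subseteq\C$. By~\eqref{eq:cone}, $t_1\geq T_1$. Then $s_1>S_1$, by uniqueness if $t_1=T_1$, and by~\eqref{eq:steps} otherwise. Hence $t_1\leq T_1+e-1$. It follows that $e\geq1$, $t_0\geq T_0-(u+e-1)$ and $s_0\leq F_k(T_0)+e-1$. Since $(u+e-1)+(e-1)^2+2\leq w-1$, induction gives $\C_1=\Delta\C_0\subseteq\Delta\F_0\subseteq\F_1$, and this implies $\Delta\C\subseteq\Delta\F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
By~\eqref{eq:K} and~\eqref{eq:retreat}, $T-t<(B+1)w$. If $B^2\leq\dist(\F)\leq4Bw$, then Lemma~\ref{lem:outside} gives
\[\abs{\Delta\F}\geq S-K_w(6Bw)+F_3(B^2)\geq S-12B+B^{4/3}>S+B.\]
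So every family satisfying the assumptions has $\dist(\F)<B^2$ or $\dist(\F)>4Bw$.

Suppose first that $\F$ is shifted. By~\eqref{eq:cone}, $t_1\geq T_1-B$ and $s_1\leq S_1+2B$. Lemma~\ref{lem:full}, applied to $\F_1$ and $\C_1$, shows that $\abs{\Delta\F_1\setminus\Delta\C_1}\leq2B$. By Lemma~\ref{lem:outside}, $\abs{\F_1\setminus\C_1}\leq2B^2$. Therefore $\abs{\Delta\F\setminus\Delta\C}\leq4B^2$, and Lemma~\ref{lem:outside} gives $\abs{\F\setminus\C}\leq8B^3\leq4Bw$. Thus $\dist(\F)<B^2$.

If the proposition fails, there is therefore a family $\F$ satisfying the assumptions with $\dist(\F)>4Bw$, which after one shift and relabeling has fewer than $B^2$ members outside $\C$. Deleting fewer than $B^2$ members of $\F$, we obtain a family $\F'$ that satisfies the orbit condition of Lemma~\ref{lem:shift}. It has $T-u$ members with $0\leq u<2Bw$, and $\dist(\F')\geq3Bw$. By Lemma~\ref{lem:shift}(ii),
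\[\abs{\Delta\F}\geq\abs{\Delta\F'}\geq S-K_w(2Bw)+6B\geq S+2B,\]
which is a contradiction.
\end{proof}

\section{The spectrum of large families}\label{sec:spectrum}

In this section we prove Theorems~\ref{thm:formula} and~\ref{thm:general}.

\subsection{Two constructions}
A \emph{path} of $j+1$ $k$-sets is a copy of $\{\{x+1,\dots,x+k\}:0\leq x\leq j\}$. Its shadow has size $(j+1)k-j$.

\begin{lemma}\label{lem:upper}
If $k\geq2$ and $F_k(t)+k^2\leq s\leq tk$, then $s\in\sigma(t,k)$.
\end{lemma}
\begin{proof}
As $x$ runs from $0$ to $t$, the function $g(x)=F_k(x)+(t-x)k$ decreases from $tk$ to $F_k(t)$ in steps of at most $k$. Choose $x$ with $j:=g(x)-s\in[0,k-1]$. Then $(t-x)k\geq s-F_k(t)\geq k^2$, so $t-x\geq j+1$. On disjoint ground sets, take $\C_k(x)$, a path of $j+1$ sets, and $t-x-j-1$ single sets.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $r\geq3$, $(i,\rho)\in E(T)$, $ki\leq w$, $0\leq d<w$ and $F_w(d)\leq h\leq\binom w3$. Then $S+\rho-d\in\sigma(T-h+i,k)$.
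\end{lemma}
\begin{proof}
Let $\X$ realize the pair $(i,\rho)$. Choose an $(r-2)$-set $Q\subseteq[a_r]$ that is disjoint from all members of $\X$. Among the other $w+1$ elements of $[a_r]$, choose a $d$-set $D$ and two further elements $p,p'$. From block $r$ of $\C$, delete the $dw-\binom d2=F_w(d)$ sets which contain $Q$ and meet $D$. Then delete further sets of this block which avoid $p$ and $p'$, until $h$ sets are deleted. This is possible as $\binom{a_r-2}r\geq\binom w3$.

The $d$ sets $P_r\cup Q\cup\{z\}$ with $z\in D$ disappear from the shadow, and they are not in $\Delta\X$. Every other shadow set in block $r$ survives. If it misses $p$ or $p'$, extend it by that element, and otherwise extend it by any element of $[a_r]$. The other blocks are unchanged. Adding $\X$ gives the required family.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}
Adding $Z$ to the members of a family of $(r-1)$-subsets of $[a_r]$ shows that
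\begin{equation}\label{eq:tail}
\rho\in\sigma(i,r-1)\text{ and }ki\leq w\quad\Longrightarrow\quad(i,\rho)\in E(T).
\end{equation}

\begin{lemma}\label{lem:local}
Let $r\geq3$, let $B\geq(100k)^2$ be an integer, and let $w\geq B^3$. Let $t>T-\binom{w+1}2$, and assume $t\leq T$ if $r=3$. An integer $s\in[F_k(t),S+B]$ belongs to $\sigma(t,k)$ if and only if~\eqref{eq:criterion} holds for some $(i,\rho)\in E(T)$ with $t-T\leq i\leq B^2$.
\end{lemma}
\begin{proof}
For a pair with $t-T\leq i\leq B^2$, set $h=T-t+i$ and $d=S+\rho-s$. Then $0\leq h\leq\binom w3$, and~\eqref{eq:criterion} says $0\leq d\leq K_w(h)$. If in addition $d<w$, then $s\in\sigma(t,k)$ by Lemma~\ref{lem:construction}.
\begin{description}
\item[Case 1] $F_k(t)<S-B$. We show that both conditions hold. If $s\leq S$, use the pair $(0,0)$, for which $d\leq K_w(T-t)<w$. If $s>S$, use $(i,i(r-1))$ with $i=\lceil(s-S)/(r-1)\rceil$, for which $0\leq d<r<B<K_w(h)$.
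\item[Case 2] $F_k(t)\geq S-B$. Then $h<(B+1)w+B^2<\binom{w+1}2$, so~\eqref{eq:criterion} implies $d<w$ and $s\in\sigma(t,k)$. For $r\geq4$, the converse follows from Proposition~\ref{prop:stability} and Lemma~\ref{lem:outside}. Let $r=3$ and $s\in\sigma(t,k)$. If $s\leq S$, use $(0,0)$. If $s\geq S+2$, use $(s-S-1,s-S)$, which comes from a path by~\eqref{eq:tail}. If $s=S+1$, then $F_k(t-1)\leq S-1$ by Theorem~\ref{thm:leck}, and we use $(1,2)$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Define $B_3=(100k)^2$, $A_j=B_j^3+k$ and $B_{j+1}=A_j^k$ for $j\geq3$, and let $N=\binom{A_k}k$. Let $t\geq N$ have the cascade $\sum_j\binom{c_j}j$, where $c_j=0$ for absent terms. Let $g\geq3$ be minimal such that $c_j\geq A_j$ for all $j\in[g,k]$. Set $B=B_g$ and $m=B^2$.

If $g\geq4$, let $T=\sum_{j\geq g}\binom{c_j}j$. Then $w\geq B^3$ and $0\leq t-T<\binom{A_{g-1}}{g-1}$, so $F_k(t)+k^2\leq S+\binom{A_{g-1}}{g-2}+k^2\leq S+B$.

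If $g=3$ and $c_2=0$, let $T=t$. If $g=3$ and $c_2>0$, let $T=\sum_{j\geq4}\binom{c_j}j+\binom{c_3+1}3$. Bringing this sum into cascade form by Pascal's rule, we find $r\geq3$ and $w=c_3-1$. In both cases $w\geq B^3$, $T-\binom{w+1}2<t\leq T$ and $F_k(t)+k^2\leq S+B$.

The criterion now follows from Lemmas~\ref{lem:upper} and~\ref{lem:local}. For the last statement, note that a family of at most $m$ $k$-sets uses at most $km$ elements, and that whether a set precedes $Z$ depends only on the relative order of its elements and those of $Z$. There are $a_r\geq km$ integers below $Z$, and $a_{j+1}-a_j-1$ integers between two consecutive elements of $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
Let $T$ be as in Theorem~\ref{thm:formula}, and set $q=r-1$ and $B=(100k)^2$. For every $c\in[q,k]$ there are $k$-sets with exactly $c$ shadow sets outside $\Delta\C$. For $c=q$ take $Z\cup Y$, and for $q<c<k$ take $P_{c+1}\cup\{a_{c+1}+2\}\cup Y$, where $Y$ is any $c$-subset of $[a_r]$. For $c=k$ take any $k$-set $Y$ disjoint from $[a_k+1]$. We can combine $b$ such sets with the sets $Z\cup X$, $X\in\C_q(a)$, choosing the sets $Y$ disjoint from each other and from $[r]$. This shows
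\begin{equation}\label{eq:separate}
\left(a+b,\ aq-\binom a2+x\right)\in E(T)\quad\text{for }0\leq a\leq r,\ 0\leq b\leq B,\ bq\leq x\leq bk.
\end{equation}

We also need the following fact from~\cite[Claim 1]{GKLRS}: if a family of $i\leq k+1$ $k$-sets has fewer than $ik-\lfloor i^2/4\rfloor$ shadow sets, then at least $i/2$ of its members lie in a common $(k+1)$-set. Note that $\lfloor i^2/4\rfloor=\binom{\lceil i/2\rceil}2+\binom{\lfloor i/2\rfloor+1}2$.

\begin{lemma}\label{lem:table}
Let $0\leq i\leq r$. Then $(i,iq-\delta)\in E(T)$ if and only if there are $a,b\geq0$ with $a+b=i$ and
\begin{equation}\label{eq:delta}
\binom a2-b(k-q)\leq\delta\leq\binom a2+\binom{\min\{a,b\}+1}2.
\end{equation}
\end{lemma}
\begin{proof}
The values $\delta\leq\binom a2$ in~\eqref{eq:delta} are obtained from~\eqref{eq:separate}, and the others from~\eqref{eq:small} and~\eqref{eq:tail}.

Conversely, let $\X$ realize $(i,iq-\delta)$. Clearly $\delta\geq-i(k-q)$. The intervals~\eqref{eq:delta} with $a\leq\lceil i/2\rceil$ cover $[-i(k-q),\lfloor i^2/4\rfloor]$, so we assume $\delta>\lfloor i^2/4\rfloor$. Every member of $\X$ has at least $q$ shadow sets outside $\Delta\C$, and therefore $\delta\leq ik-\abs{\Delta\X}$. So there is a $(k+1)$-set $V$ such that $\mathcal A=\X\cap\binom Vk$ has $l\geq i/2$ members. We claim that
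\begin{equation}\label{eq:star}
\abs{\Delta\mathcal A\setminus\Delta\C}=l(q+g)-\binom l2-c\qquad\text{for some integers }0\leq c\leq g\leq k-q.
\end{equation}
The largest element $p$ of the symmetric difference of $V$ and $Z$ lies in $V$. Let $U=V\cap[p]$ and $\abs U=j+1$. A subset of $V$ precedes $Z$ if it misses an element of $V\setminus U$, and it does not precede $Z$ if it contains $(V\setminus U)\cup\{p\}$. Thus $\mathcal A=\{V\setminus\{z\}:z\in L\}$ for some $L\subseteq U$, and we have to count the $2$-sets $X\subseteq U$ which meet $L$ and satisfy $V\setminus X\notin\Delta\C$. The latter condition holds whenever $p\notin X$. If $V\setminus\{p\}\in\C$, then it fails whenever $p\in X$, and $p\notin L$. The count is then $l(j-1)-\binom l2$, where $j-1\geq q$ by Lemma~\ref{lem:outside}. If $V\setminus\{p\}\notin\C$, then the condition holds for at least $q$ of the $j$ sets $X$ containing $p$. The count is then $lj-\binom l2-c$ with $0\leq c\leq j-q$. This proves~\eqref{eq:star}.

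Each of the other $i-l$ members of $\X$ has at most one shadow set inside $V$. Together they contribute between $(i-l)(q-1)-\binom{i-l}2$ and $(i-l)k$ further sets outside $\Delta\C$. With $\delta_0=\binom l2-lg+c$, this means
\[\delta_0-(i-l)(k-q)\leq\delta\leq\delta_0+\binom{i-l+1}2.\]
If $g\geq l$, then $\delta_0\leq0$, which contradicts $\delta>\lfloor i^2/4\rfloor$. So $a:=l-g>0$, and $\delta_0=\binom a2-\binom{g+1}2+c$ lies between $\binom a2-g(k-q)$ and $\binom a2$. Now $\delta>\lfloor i^2/4\rfloor$ forces $a>i/2$, and~\eqref{eq:delta} follows with $b=i-a\geq i-l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
First let $s\geq S+\binom r2$. By Lemma~\ref{lem:upper} we may assume $\rho:=s-S\leq B$. Let $i=\lceil\rho/r\rceil$. If $\rho\geq iq$, then $(i,\rho)\in E(T)$ by~\eqref{eq:separate}. Otherwise $2i>q$ and $iq-\rho\leq q-i<i$. In this case, a path of $iq-\rho+1$ $q$-sets together with disjoint $q$-sets gives $(i,\rho)\in E(T)$ by~\eqref{eq:tail}. In both cases $s\in\sigma(t,k)$ by Lemma~\ref{lem:local}.

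Now let $s<S+\binom r2$. By Lemma~\ref{lem:table}, the condition in the theorem says that~\eqref{eq:criterion} holds for some $(i,\rho)\in E(T)$ with $i\leq r$. In view of Lemma~\ref{lem:local}, it remains to show that pairs with $r<i\leq B^2$ are not needed. If $F_k(t)<S-B$, then $(0,0)$ or $\bigl(r,\binom r2\bigr)$ satisfies~\eqref{eq:criterion}. Otherwise, $K_w(T-t+i)\leq6B$, and the values $F_w(d)$ with $d\leq6B$ are more than $B^2$ apart. So~\eqref{eq:retreat} gives $F_k(t-r)\leq F_k(t-i)+1$. As $\rho\geq F_q(r+1)>\binom r2$, the pair $(i,\rho)$ can be replaced by $\bigl(r,\binom r2\bigr)$.
\end{proof}

\section{The complexity of the shadow spectrum}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard} by a reduction from the integer knapsack problem, which is NP-complete~\cite[Chapter 15]{PS}: given positive integers $v_1<\dots<v_p$ and $v$ in binary, decide whether $v$ is a sum of numbers $v_j$, with repetitions allowed. For such an instance, set
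\[l=p+3,\qquad B=10^4lv,\qquad e=B^3v,\qquad a_j=B^3v_{j-3}+j-1\quad(4\leq j\leq l).\]
We use the notation of Section~\ref{sec:segments} for $l$-sets and $T=\sum_{j=4}^l\binom{a_j}j$. Thus $r=4$, $w_j=B^3v_{j-3}$ and $e\leq vw$.

\begin{lemma}\label{lem:knapsack}
The instance has a solution if and only if there is a family $\G$ of $S$ $(l-1)$-sets with exactly $T-e$ cliques. In this case, $\G$ can be chosen on the ground set $[a_l+1+lv]$.
\end{lemma}
\begin{proof}
Suppose $v$ is a sum of $d$ of the numbers, so that $d\leq v$. For each summand $v_{j-3}$, remove from $\Delta\C$ a set $P_j\cup Y$, where $Y\subseteq[a_4]$ if $j=4$, and $Y\subseteq[a_{j-1}+2,a_j]$ otherwise. These intervals have at least $B^3$ elements, so the sets $Y$ can be chosen pairwise disjoint. The set $P_j\cup Y$ lies in exactly $w_j$ members of $\C$, and no member of $\C$ contains two of the removed sets. The cliques of $\Delta\C$ are the members of $\C$, so $T-e$ cliques remain. Adding $d$ disjoint $(l-1)$-sets on new elements restores the size $S$ and creates no clique.

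Conversely, let $\F$ be the family of cliques of $\G$. Then $\abs{\Delta\F}\leq S$ and $F_l(T-e)\geq S-2v$. By Proposition~\ref{prop:stability}, we may assume $i:=\abs{\F\setminus\C}<B^2$. Let $\mathcal D=\Delta\C\setminus\G$ and $d=\abs{\mathcal D}$. The shadow of $\F\cap\C$ avoids $\mathcal D$, so $d\leq K_w(e+i)\leq2v+2\leq B$. The $e+i$ members of $\C\setminus\F$ are exactly the members of $\C$ which contain a member of $\mathcal D$. Let $e'$ be the sum of $w_{j(Y)}$ over all $Y\in\mathcal D$, where $j(Y)$ is the block of $Y$. Then
\[e'-\binom d2\leq e+i\leq e'+d,\]
hence $\abs{e-e'}<2B^2$. Both $e$ and $e'$ are multiples of $B^3$, so $e=e'$. Dividing by $B^3$ gives a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Set
\[k=T+a_l+lv,\qquad n=k+l-1,\qquad t=\binom nk-S,\qquad s=\binom n{k-1}-(T-e).\]
Since $\binom nk=\binom n{l-1}$ and $\binom n{k-1}=\binom nl$, these numbers can be computed in polynomial time. For $\mathcal A\subseteq\binom{[n]}k$, let $\G$ consist of the complements in $[n]$ of the $k$-subsets of $[n]$ not in $\mathcal A$. Then $\binom n{k-1}-\abs{\Delta\mathcal A}$ is the number of cliques of $\G$. By Lemma~\ref{lem:knapsack}, the instance has a solution if and only if some family of $t$ $k$-subsets of $[n]$ has shadow size $s$.

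It remains to exclude larger ground sets. By~\eqref{eq:steps} and~\eqref{eq:complement},
\[F_k(t-1)=\binom n{k-1}-K_l(S+1)=\binom n{k-1}-T\geq\binom n{k-1}-k+3.\]
In particular, $s<F_k(t-1)+k-1$. By Theorem~\ref{thm:leck}, applied to $\binom nk$, every family of $t$ $k$-sets with shadow size $s$ is contained in a copy of $\binom{[n]}k$.
\end{proof}

\section{Open problems}\label{sec:open}

For each $k$, Theorem~\ref{thm:general} leaves out finitely many values of $t$, and its table grows very quickly with $k$. On the other hand, the reduction in Section~\ref{sec:hard} uses exponentially large $k$. This leaves room for a positive answer to the following question.

\begin{problem}
Can one decide whether $s\in\sigma(t,k)$ in time polynomial in $k$ and $\log t$?
\end{problem}

We have not tried to optimize the bound on $w$ in Theorem~\ref{thm:formula}. The assumption on the differences $a_{j+1}-a_j$ is used only for~\eqref{eq:separate}.

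\begin{problem}
Find the smallest lower bound on $w$ for which Theorem~\ref{thm:formula} holds, and extend Lemma~\ref{lem:table} to cascades with consecutive coefficients.
\end{problem}

\end{document}
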